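\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}

\title{Graphs of hierarchically hyperbolic groups\\ from a single cone-off construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Spriano's theorem that the hypotheses of the Combination Theorem for hierarchically hyperbolic groups persist when hyperbolic groups are attached along hierarchically hyperbolically embedded subgroups. One construction provides the structures on all the vertex and edge groups, with no use of factor systems or of the distance formula. As originally stated, the theorem fails in a degenerate case involving edge groups of finite index. We give a counterexample, and prove the theorem under one further condition, which the original argument also needs.
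\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchically hyperbolic spaces and groups (HHS and HHG), defined by Behrstock, Hagen and Sisto \cite{BHS1,BHS2}, give a common framework for mapping class groups and many cubical groups. A basic source of further examples is the Combination Theorem of \cite{BHS2}, a counterpart of the theorem of Bestvina and Feighn \cite{BF} for hyperbolic groups. It applies to a graph of groups whose vertex and edge groups carry HHG structures that match along the edge maps. The difficulty in using it is to find such structures.

Consider an amalgam $Q*_H G$, where $G$ is hyperbolic, $Q$ is an HHG, and $H$ is quasi-convex in $G$ and hierarchically hyperbolically embedded in $Q$. The conjugates of $H$ in $G$ may have infinite intersections. These have to be recorded in the structure of $G$, hence in that of $H$, and hence in that of $Q$. Spriano \cite{Spr2} carried this out for the following class.

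\begin{Def*}
Let $\GG'=\bigsqcup\GG_i$ be a finite union of finite graphs of HHG, and call its vertices and edges \emph{old}. A graph of groups $\GG$ is \emph{hyperbolic-obtainable} from $\GG'$ if it arises by adding finitely many \emph{new} vertices and edges so that:
\begin{enumerate}
\item each new edge either joins two old vertices and has a hyperbolic group, or joins an old vertex to a new one;
\item each new vertex group is hyperbolic, and the incident edge groups are quasi-convex in it;
\item at each old vertex $v$, the groups of the new edges, listed once for each edge end at $v$, form a hierarchically hyperbolically embedded family in $G_v$.
\end{enumerate}
\end{Def*}

\begin{mainthm}\label{thm:main}
Let $\GG$ be hyperbolic-obtainable from $\GG'=\bigsqcup\GG_i$, where every $\GG_i$ satisfies the hypotheses of the Combination Theorem. Assume that
\begin{itemize}
\item[$(*)$] if an old vertex $v$ meets a new edge, then no old edge map into $G_v$ sends the maximal domain of the edge group to the maximal domain of $G_v$.
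\end{itemize}
Then the vertex and edge groups of $\GG$ have HHG structures for which $\GG$ satisfies the hypotheses of the Combination Theorem. In particular, $\pi_1(\GG)$ is an HHG.
\end{mainthm}

This is \cite[Theorem 1]{Spr2}, except that $(*)$ is not stated there. \emph{Without $(*)$ the statement is false}: in Example \ref{ex:BS} the fundamental group is $BS(1,2)*\mathbb Z$. Moreover, whenever $(*)$ fails, the structures built in \cite{Spr2} have an edge map that is not full. So Theorem \ref{thm:main} covers every case in which that construction works. Condition $(*)$ is vacuous when the $\GG_i$ are single vertices, as for $Q*_HG$. Under the conventions of \cite{Spr2}, it only concerns old edge groups of finite index (Remark \ref{rmk:star}).

The proof in \cite{Spr2} has two stages. The new vertex groups are handled by the theory of factor systems, developed in a separate paper \cite{Spr1}. The resulting structures are then inserted into the old vertex groups by a second construction. The axioms for it are checked using de-electrified quasi-geodesics, and quasi-convexity using hierarchy paths and the distance formula. We replace both stages by one construction (Proposition \ref{prop:refine}) and use no result from either paper. Two observations keep it short.

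\begin{itemize}
\item A domain of a new vertex group is simply a finite set of cosets of edge groups whose $r$-neighborhoods have a common point. Different domains may describe the same subset. Intersecting then amounts to taking a union of finite sets, so no closure process or parallelism classes are needed.
\item Large links follows from bounded geodesic image and the triangle inequality, applied to a geodesic of the \emph{coned-off} space (Lemma \ref{lem:steps}). No path has to be lifted from the cone-off.
\end{itemize}

Coning off cosets in the top hyperbolic space and adding them as domains is an idea of \cite[Section 6]{BHS3}, and the overall plan and the form of our projections come from \cite{Spr1,Spr2}. For related constructions see \cite[Section 3]{ABR} and \cite[Appendix A]{CCT}, and for another combination theorem see \cite{BR}. Our finite sets of cosets are a metric variant of the simplices of the coset intersection complex \cite{AMP}, and the bound on their size is the familiar argument for finite height (cf.\ \cite{GMRS}). Lemma \ref{lem:steps} is a standard way of using bounded geodesic image, in the spirit of \cite{MM}. The bounded projections it yields in Lemma \ref{lem:old} are well known \cite{ABD,Spr2}.

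\subsection*{Outline}
Section \ref{sec:background} collects the hyperbolic geometry we need and the HHS axioms. Section \ref{sec:refine} contains the construction. In Section \ref{sec:graphs} we state the Combination Theorem, discuss $(*)$, and prove Theorem \ref{thm:main}.

\section{Background}\label{sec:background}

Graphs are identified with their vertex sets, and hyperbolicity and quasi-convexity constants are integers. The words \emph{bounded}, \emph{close} and \emph{large} refer to constants that depend on the fixed data, never on the points or domains under discussion. We write $\approx$ for bounded Hausdorff distance.

\subsection{Projections and cone-offs}

Let $Y$ be a non-empty $K$-quasi-convex subset of a $\delta$-hyperbolic graph $Z$, and let $p(x)=p_Y(x)$ be the set of points of $Y$ closest to $x$. The following facts are standard.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
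\item[(P1)] The map $p$ is coarsely Lipschitz, and $p(z)\approx p(x)$ for $z\in[x,p(x)]$.
\item[(P2)] If $d(p(x),p(y))$ is large, then $[x,y]$ passes close to $p(x)$ and $p(y)$.
\item[(P3)] The set $p([x,y])$ lies in a bounded neighborhood of $[p(x),p(y)]$.
\item[(P4)] If $Y'\subseteq Y$ is $K$-quasi-convex, then $p_{Y'}\circ p_Y\approx p_{Y'}$.
\item[(P5)] If $f\colon Z\to Z'$ is a quasi-isometric embedding into a hyperbolic graph and $f(Y)\approx Y'$, then $f\circ p_Y\approx p_{Y'}\circ f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $[x,p(x)]$ that is close to $Y$ is close to $p(x)$. Thinness of the quadrilateral $x,p(x),p(y),y$ therefore gives (P2), which gives (P1), and then (P3). By (P2), every geodesic from $x$ to $Y$ passes close to $p(x)$. Applied to $[x,p_{Y'}(x)]$, this and (P1) give (P4). With the Morse lemma it also shows, in (P5), that $f(p_Y(x))$ is close to $[f(x),p_{Y'}f(x)]$. As this point is close to $Y'$, it is close to the endpoint.
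\end{proof}

\begin{prop}[{Kapovich--Rafi \cite[Proposition 2.5]{KR}}]\label{prop:KR}
Let $f\colon Z\to Z'$ be an $L$-Lipschitz surjection between the vertex sets of connected graphs, with $Z$ $\delta$-hyperbolic. Suppose that $\diam f([x,y])\le M$ whenever $d(f(x),f(y))\le1$. Then $Z'$ is hyperbolic, and $f([x,y])\approx[f(x),f(y)]$ for all $x,y$ and all choices of geodesics. The constants depend only on $\delta,L,M$.
\end{prop}

\begin{lemma}\label{lem:steps}
Let $P$ be a set of diameter at most $E$ in a $\delta$-hyperbolic graph. Let $\pi$ send each vertex to a non-empty set of diameter at most $E$ in some metric space, and put $D(x,y)=\diam(\pi(x)\cup\pi(y))$. Suppose that $D(x,y)\le E$ whenever a geodesic $[x,y]$ misses $N_E(P)$. If $x_0,\dots,x_n$ is an $(L,L)$-quasi-geodesic and $D(x_{i-1},x_i)\le M$ for all $i$, then $D(x_0,x_n)$ is bounded in terms of $\delta,E,L,M$.
\end{lemma}

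\begin{proof}
By the Morse lemma there is $R$ such that $[x_i,x_j]$ misses $N_E(P)$ whenever $x_i,\dots,x_j$ all lie outside $N_R(P)$. The indices with $x_i\in N_R(P)$ lie in an interval of bounded length. Apply the triangle inequality: the stretches before and after this interval cost at most $E$ each, and boundedly many steps remain.
\end{proof}

\subsection{Hierarchically hyperbolic spaces}

\begin{Def}[{\cite[Definition 1.1]{BHS2}}]
An \emph{HHS structure} on a quasi-geodesic space $X$ consists of a set $\fS$ of \emph{domains}, a constant $E$, and $E$-hyperbolic spaces $CW$ for $W\in\fS$, subject to the following.
\begin{enumerate}
\item \textbf{Projections.} There are $(E,E)$-coarsely Lipschitz maps $\pi_W$, with $E$-quasi-convex image, from $X$ to non-empty subsets of $CW$ of diameter at most $E$. Put $d_W(x,y)=\diam(\pi_W(x)\cup\pi_W(y))$.
\item \textbf{Nesting.} There is a partial order $\sqsubseteq$ with a greatest element $S$. For proper nesting $V\sqsubset W$, there are a set $\rho^V_W\subseteq CW$ of diameter at most $E$ and a map $\rho^W_V\colon CW\to2^{CV}$.
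\item \textbf{Orthogonality.} There is a symmetric relation $\bot$, holding only between incomparable domains, such that $V\sqsubseteq W\bot U$ implies $V\bot U$. If $U\sqsubseteq T$, then the domains nested in $T$ and orthogonal to $U$, if there are any, are all nested in a single $W\sqsubset T$.
\item \textbf{Consistency.} Domains that are neither comparable nor orthogonal are \emph{transverse}, written $V\pitchfork W$, and have sets $\rho^V_W\subseteq CW$, $\rho^W_V\subseteq CV$ of diameter at most $E$. For all $x$,
\begin{align*}
\min\{d(\pi_W(x),\rho^V_W),\ d(\pi_V(x),\rho^W_V)\}&\le E&&\text{if }V\pitchfork W,\\
\min\{d(\pi_W(x),\rho^V_W),\ \diam(\pi_V(x)\cup\rho^W_V(\pi_W(x)))\}&\le E&&\text{if }V\sqsubset W.
\end{align*}
If $U\sqsubseteq V$, then $d(\rho^U_W,\rho^V_W)\le E$ provided that $V\sqsubset W$, or that $V\pitchfork W$ and $W\not\perp U$.
\item \textbf{Finite complexity.} Chains have length at most $E$.
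\item \textbf{Large links.} Given $W,x,y$, put $N=E\,d_W(x,y)+E$. There are at most $N$ domains $T_i\sqsubset W$, with $d(\pi_W(x),\rho^{T_i}_W)\le N$, such that every $V\sqsubset W$ with $d_V(x,y)\ge E$ is nested in some $T_i$.
\item \textbf{Bounded geodesic image.} If $V\sqsubset W$ and a geodesic $\gamma$ of $CW$ misses $N_E(\rho^V_W)$, then $\diam\rho^W_V(\gamma)\le E$.
\item \textbf{Partial realization.} Given pairwise orthogonal $V_j$ and points $q_j\in\pi_{V_j}(X)$, there is $x$ with $d(\pi_{V_j}(x),q_j)\le E$, and with $d(\pi_W(x),\rho^{V_j}_W)\le E$ whenever $V_j\sqsubset W$ or $V_j\pitchfork W$.
\item \textbf{Uniqueness.} If $d_W(x,y)\le\kappa$ for all $W$, then $d_X(x,y)$ is bounded in terms of $\kappa$.
\end{enumerate}
\end{Def}

An \emph{HHG structure} on a finitely generated group $Q$ is an HHS structure for a word metric, together with an action of $Q$. The action on $\fS$ has finitely many orbits and preserves the relations. The action on the spaces is by isometries $CW\to C(gW)$ that commute, up to bounded error, with the $\pi$'s and $\rho$'s. A hyperbolic group has the \emph{trivial structure} $\fS=\{S\}$, in which $CS$ is a locally finite Cayley graph.

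A subset $Y\subseteq X$ is \emph{hierarchically quasi-convex} if the sets $\pi_W(Y)$ are uniformly quasi-convex, and $d_X(x,Y)$ is bounded in terms of $\kappa$ whenever $d(\pi_W(x),\pi_W(Y))\le\kappa$ for all $W$. This property passes to sets at finite Hausdorff distance from $Y$.

\section{Refining a hierarchical structure}\label{sec:refine}

In this section $(Q,\fS)$ is an HHG whose top space is a Cayley graph $Z$ of $Q$, possibly locally infinite, with $\pi_S$ the identity. Distances, neighborhoods and geodesics are taken in $Z$ unless we say otherwise. Consistency and bounded geodesic image give, for $U\in\fS-\{S\}$,
\begin{equation}\label{eq:BGI}
[x,y]\cap N_E(\rho^U_S)=\emptyset\quad\Longrightarrow\quad d_U(x,y)\le 3E.
\end{equation}

\begin{Def}
An \emph{admissible family} is a poset $(\fF,\sqsubseteq)$ with chains of bounded length, on which $Q$ acts with finitely many orbits, together with non-empty sets $Y_A\subseteq Q$ for $A\in\fF$. We require that $Y_{gA}=gY_A$, that $Y_A\subseteq Y_B$ if $A\sqsubseteq B$, and the following.
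\begin{enumerate}
\item[(F1)] The sets $Y_A$ are $K$-quasi-convex in $Z$, for some $K$.
\item[(F2)] For every $s$ there is $t$ such that, if $A\not\sqsubseteq B$, then $Y_A\cap N_s(Y_B)$ has diameter at most $t$ or lies in $N_t(Y_{A'})$ for some $A'\sqsubset A$.
\item[(F3)] The sets $\pi_U(Y_A)$, for $U\in\fS-\{S\}$, are bounded.
\end{enumerate}
We write $\fF^+=\fF\cup\{S\}$, with $S$ as greatest element and $Y_S=Q$.
\end{Def}

The map $A\mapsto Y_A$ need not be injective. Conditions (F1) and (F2) are unaffected by moving each set a bounded Hausdorff distance. They also pass in both directions through quasi-isometric embeddings of hyperbolic graphs. Condition (F3) is vacuous for a trivial structure.

\begin{construction}\label{con}
The \emph{refinement} of $\fS$ along $\fF$ has index set $\fL=\fS\sqcup\fF$. The relations within $\fS$ and within $\fF^+$ are the given ones, and all remaining pairs are transverse. In particular, no orthogonality is added. Call the domains in $\fS-\{S\}$ \emph{inherited} and those in $\fF^+$ \emph{coned}.
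\begin{itemize}
\item Inherited domains keep their spaces, their projections and the $\rho$'s between them. For inherited $U$, put $Y_U=\rho^U_S\subseteq Z$.
\item For coned $W$, the graph $CW$ has vertex set $Y_W$. Two vertices are joined if they are at distance at most $2K+1$, or if they lie in a common $Y_B$ with $B\in\fF$ and $B\sqsubset W$. The projection $\pi_W$ is the closest point projection $p_W\colon Z\to Y_W$.
\item If $V,W$ are not both inherited and $V\sqsubset W$ or $V\pitchfork W$, put $\rho^V_W=\pi_W(Y_V)$. If $V\sqsubset W$ and $W$ is coned, let $\rho^W_V$ be the restriction of $\pi_V$ to $Y_W$.
\end{itemize}
\end{construction}

From now on $CS$ and $d_S$ refer to the coned-off graph. Let $W$ be coned. By (F1), $CW$ is connected and its distances are at most those of $Z$. So by (P1), $\pi_W\colon Z\to CW$ is coarsely Lipschitz.

\begin{lemma}\label{lem:basic}
Let $V,W\in\fL$.
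\begin{enumerate}
\item[(a)] If $W$ is coned and $V\sqsubseteq W$, then $\pi_V\circ p_W\approx\pi_V$.
\item[(b)] If $W\not\sqsubseteq V$ and $V,W$ are not both inherited, then $\pi_W(Y_V)$ is bounded in $CW$.
\item[(c)] If $V\ne S$ and $d_V(x,y)$ is large, then $[x,y]$ passes close to $Y_V$.
\item[(d)] If $W$ is coned, then $CW$ is uniformly hyperbolic, and $\pi_W([x,y])\approx\gamma$ for every geodesic $\gamma$ of $CW$ from $\pi_W(x)$ to $\pi_W(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is trivial for $W=S$, and is (P4) otherwise.

(b) If $V$ is inherited, then $Y_V$ is bounded in $Z$. So let $V\in\fF$. If $W$ is inherited, use (F3). If $W=S$, then $Y_V$ is a clique in $CW$. Finally let $W\in\fF$, and suppose that $p_W(Y_V)$ has large diameter in $Z$. Each of its points is then far from another, so (P2) and (F1) give $p_W(Y_V)\subseteq Y_W\cap N_s(Y_V)$ for a uniform $s$. By (F2), this set is bounded or lies in $N_t(Y_{A'})$ with $A'\sqsubset W$, and $Y_{A'}$ is a clique in $CW$.

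(c) This is \eqref{eq:BGI} for inherited $V$, and (P2) for $V\in\fF$.

(d) Apply Proposition \ref{prop:KR} to a single-valued choice of $\pi_W$, which is onto. If $p_W(x)$ and $p_W(y)$ are equal or adjacent in $CW$, then $[p_W(x),p_W(y)]$ has length at most $2K+1$ or lies in $N_K(Y_B)$ for some $B\sqsubset W$ in $\fF$. In both cases $\pi_W([x,y])$ is bounded in $CW$, by (P3).
\end{proof}

\begin{lemma}\label{lem:unique}
If $d_W(x,y)\le\kappa$ for all coned $W$, then $d_Z(x,y)$ is bounded in terms of $\kappa$.
\end{lemma}

\begin{proof}
We bound $d_Z(p_W(x),p_W(y))$ by induction on the length of the longest chain of $\fF^+$ below $W$. The case $W=S$ is the lemma. Let $x_0,\dots,x_n$ be a geodesic of $CW$ from $p_W(x)$ to $p_W(y)$, so $n\le\kappa$. We may assume $n\ge1$. The geodesic $\sigma=[x_0,x_n]$ of $Z$ lies in the $n\delta$-neighborhood of $\bigcup[x_{i-1},x_i]$. Hence it is covered by $n$ sets of the form $N_s(x_i)$ or $N_s(Y_B)$, where $B\sqsubset W$ is in $\fF$ and $s=\kappa\delta+2K+1$. The set $\sigma\cap N_s(Y_B)$ lies within $s$ of $p_B(\sigma)$. By (P3) and (P4), the diameter of $p_B(\sigma)$ is at most $d_Z(p_B(x),p_B(y))$ plus a constant, which is bounded by induction. So $\sigma$ is covered by at most $\kappa$ sets whose diameters are bounded in terms of $\kappa$.
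\end{proof}

\begin{prop}\label{prop:refine}
The refinement $\fL$ is an HHG structure on $Q$.
\end{prop}

\begin{proof}
Letters refer to Lemma \ref{lem:basic}. Conditions that involve only inherited domains hold already, and every domain nested in an inherited one is inherited. The spaces are hyperbolic by (d). The new projections are onto, and are coarsely Lipschitz on $Z$, hence for the word metric. The sets $\rho^V_W$ are bounded by (b). Orthogonality and finite complexity are immediate. There are finitely many orbits of domains, and the construction is coarsely equivariant under left multiplication. Five axioms remain.

\emph{Consistency.} Let $A\in\fF$ and $V\pitchfork A$. If $[x,p_A(x)]$ passes close to $Y_V$, then $\pi_A(x)$ is close to $\pi_A(Y_V)=\rho^V_A$, by (P1). If it does not, then $\pi_V(x)$ is close to $\pi_V(p_A(x))\subseteq\rho^A_V$, by (c). The inequality for nested domains is (a). For the last condition, let $U\sqsubseteq V\ne S$. If $U,V\in\fF$, then $Y_U\subseteq Y_V$, so $\rho^U_W\subseteq\rho^V_W$. If $U,V$ are inherited and $W$ is coned, then $Y_U\approx Y_V$ by consistency in $\fS$, so $\rho^U_W\approx\rho^V_W$.

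\emph{Bounded geodesic image.} Let $V\sqsubset W$ with $W$ coned. Suppose that $x,y$ lie on a geodesic $\gamma$ of $CW$ and $d_V(x,y)$ is large. By (c), $[x,y]$ passes close to $Y_V$. So $\pi_W([x,y])$ passes close to $\rho^V_W$, and by (d) so does $\gamma$.

\emph{Large links.} Let $W$ be coned, and let $x_0,\dots,x_n$ be a geodesic of $CW$ from $\pi_W(x)$ to $\pi_W(y)$. We list some domains for each step $x_{i-1},x_i$.
\begin{itemize}
\item If both points lie in some $Y_B$ with $B\in\fF$ and $B\sqsubset W$, list one such $B$. By (b), $d_V(x_{i-1},x_i)$ is bounded unless $V\sqsubseteq B$.
\item Otherwise $d_Z(x_{i-1},x_i)\le2K+1$, so $d_V(x_{i-1},x_i)$ is bounded for all $V\in\fF$. If $W=S$, list the boundedly many inherited domains that the large links axiom of $\fS$ provides for $S,x_{i-1},x_i$.
\end{itemize}
The length of the list is at most linear in $n$, and each listed $T$ has $\rho^T_W$ close to some $x_i$. If $V\sqsubset W$ is nested in no listed domain, then all the $d_V(x_{i-1},x_i)$ are bounded. By bounded geodesic image, Lemma \ref{lem:steps} applies in $CW$ with $P=\rho^V_W$, and it bounds $d_V(x_0,x_n)$. By (a), this bounds $d_V(x,y)$.

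\emph{Partial realization.} A pairwise orthogonal family is either a single coned domain $V$ or consists of inherited domains. In the first case a point $q\in CV=Y_V$ realizes itself, since $\pi_W(q)\subseteq\pi_W(Y_V)$. In the second, the point $x$ given by $\fS$ is close in $Z$ to each $Y_{V_j}$. So $\pi_W(x)$ is close to $\rho^{V_j}_W$ for every coned $W$.

\emph{Uniqueness.} Combine Lemma \ref{lem:unique} with uniqueness for $\fS$.
\end{proof}

\begin{lemma}\label{lem:hqc}
The following sets are hierarchically quasi-convex in $(Q,\fL)$:
\begin{enumerate}
\item[(i)] $Y_A$, for $A\in\fF$;
\item[(ii)] any set $R$ that is hierarchically quasi-convex in $(Q,\fS)$ and has finite diameter in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\pi_W(Y_A)$ is all of $CW$ if $W\sqsubseteq A$, and is bounded otherwise, by Lemma \ref{lem:basic}(b). Suppose that $\pi_W(x)$ is within $\kappa$ of $\pi_W(Y_A)$ for all $W$, and take $y\in p_A(x)$. Then every $d_W(x,y)$ is bounded in terms of $\kappa$: use Lemma \ref{lem:basic}(a) if $W\sqsubseteq A$, and the bound on $\pi_W(Y_A)$ otherwise. Uniqueness finishes the proof.

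(ii) The projections of $R$ to coned domains are bounded, and the others are unchanged. If $\pi_W(x)$ is within $\kappa$ of $\pi_W(R)$ for all $W\in\fL$, then Lemma \ref{lem:unique} bounds $d_Z(x,R)$ in terms of $\kappa$. Now apply hierarchical quasi-convexity in $\fS$.
\end{proof}

\section{Graphs of hierarchically hyperbolic groups}\label{sec:graphs}

\subsection{Definitions and notation}

We follow \cite[Sections 1 and 8]{BHS2}. A \emph{homomorphism of HHG} is a group homomorphism $f$ with two further pieces of data. The first is an equivariant injection $f^\diamond$ of index sets that preserves the three relations. The second is a family of uniform quasi-isometric embeddings $f^*_U\colon CU\to C(f^\diamond U)$ that commute, up to bounded error, with the actions, the $\pi$'s and the $\rho$'s. The homomorphism is \emph{full} if the $f^*_U$ are uniform quasi-isometries and every domain nested in some $f^\diamond U$ is in the image of $f^\diamond$. It is \emph{hierarchically quasi-convex} if it is a quasi-isometric embedding with hierarchically quasi-convex image.

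A \emph{graph of HHG} is a graph of groups whose edge maps are homomorphisms of HHG. Each vertex and edge of its Bass--Serre tree carries a copy of the corresponding index set. Identifying the two images of each edge domain generates an equivalence relation. The \emph{support} of a class is the subtree spanned by the vertices at which it is represented.

\begin{thm}[{Combination Theorem, \cite[Corollary 8.24]{BHS2}}]\label{thm:comb}
The fundamental group of a finite graph of HHG is an HHG provided that:
\begin{enumerate}
\item[(C1)] the edge maps are hierarchically quasi-convex;
\item[(C2)] the edge maps are full;
\item[(C3)] the images of the maximal domain of each edge group are orthogonal to no domain;
\item[(C4)] the supports have uniformly bounded diameter;
\item[(C5)] each vertex group has finitely many orbits of sets of pairwise orthogonal domains.
\end{enumerate}
\end{thm}

The earlier version of this theorem quoted in \cite{Spr2} omits (C5). We will preserve (C1)--(C4) without using (C5), and preserve (C5) separately, so Theorem \ref{thm:main} holds for either list of hypotheses.

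A finite family $\{H_i\}$ of subgroups is \emph{hierarchically hyperbolically embedded} in $(Q,\fS)$ \cite{BHS3} if the following hold. The top space is a Cayley graph $Z=\mathrm{Cay}(Q,T)$ with $\pi_S$ the identity, each $T\cap H_i$ generates $H_i$, and $\{H_i\}$ is hyperbolically embedded in $(Q,T)$ in the sense of \cite[Definition 4.25]{DGO}. We need two consequences of this.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{AMS}}]\label{lem:AMS}
Each $H_i$ is finitely generated and quasi-isometrically embedded in $Z$. For every $s$ there is $t$ such that $\diam(H_i\cap N_s(gH_j))\le t$ in $Z$, unless $i=j$ and $g\in H_i$.
\end{lemma}

\subsection{Choosing the structures I: plan and the condition $(*)$}

We will build an admissible family in each new vertex group, restrict it to the incident edge groups, and translate the restricted families around the old vertex groups. Every structure that we use is then either an old one or a refinement. The details are in the next subsection. First we show that $(*)$ cannot be omitted.

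\begin{example}\label{ex:BS}
Let $G_w$ be free on $a,b$, and let $G_v$ be the subgroup of index two with free basis $a^2,b,aba^{-1}$. Let $\GG'$ be a single edge from $v$ to $w$, with group $G_v$ and inclusions as edge maps. Use the trivial structures given by these bases. The edge maps are quasi-isometries and the Bass--Serre tree has three vertices, so (C1)--(C5) hold.

The subgroups $\langle a\rangle\le G_w$ and $\langle a^2\rangle\le G_v$ are each generated by a basis element, so they are hierarchically hyperbolically embedded. Add an edge with group $\mathbb Z$ that identifies $a\in G_w$ with $a^2\in G_v$. The result $\GG$ is hyperbolic-obtainable from $\GG'$, and
\[\pi_1(\GG)=\langle a,b,t\mid tat^{-1}=a^2\rangle=BS(1,2)*\mathbb Z.\]
This group has exponential Dehn function. It is not an HHG, because those satisfy a quadratic isoperimetric inequality \cite[Corollary 7.5]{BHS2}.
\end{example}

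\begin{rmk}\label{rmk:star}
Suppose that an old edge map $\phi\colon G_e\to G_v$ sends the maximal domain $S_e$ to the maximal domain $S_v$. The construction of \cite[Section 4.3]{Spr2} adds domains nested in $S_v$ and keeps the structure of $G_e$, so $\phi$ stops being full. This is where that proof needs $(*)$.

Suppose also that all projections are uniformly coarsely onto, as is assumed in \cite{Spr2}. By fullness, $\phi(G_e)$ projects coarsely onto every hyperbolic space of $G_v$. By hierarchical quasi-convexity it then has finite index. So in that setting $(*)$ holds whenever the old edge groups at the vertices concerned have infinite index.
\end{rmk}

\subsection{Choosing the structures II: proofs}

Let $G$ be a hyperbolic group with its trivial structure, so that $Z$ is locally finite and $\delta$-hyperbolic. Let $\{H_e\}$ be a finite family of $K_0$-quasi-convex subgroups, and put $r=K_0+2\delta$. For a non-empty set of cosets $A\subseteq\bigsqcup_eG/H_e$, put
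\[Y_A=\bigcap_{a\in A}N_r(a).\]
Let $\fF_G$ be the set of those $A$ with $Y_A\ne\emptyset$, ordered by reverse inclusion. Let $\fE_e^+$ consist of the $A\in\fF_G$ that contain the coset $H_e$. Its greatest element is $\{H_e\}$, and we let $\fE_e$ be the rest. For $A\in\fE_e^+$ put $Y^e_A=H_e\cap N_r(Y_A)$. This set is within Hausdorff distance $r$ of $Y_A$, and it equals $H_e$ when $A=\{H_e\}$.

\begin{lemma}\label{lem:new}
The family $\fF_G$ is admissible for $G$. The family $\fE_e$, with the sets $Y^e_A$, is admissible for the trivial structure on $H_e$.
\end{lemma}

\begin{proof}
Every $A\in\fF_G$ has a translate with $1\in Y_A$, and only finitely many cosets meet the $r$-ball about $1$. So there are finitely many orbits, and $|A|$ is bounded, which bounds the length of chains. Thinness of quadrilaterals gives, for every coset $a$ and every $s$:
\begin{equation}\label{eq:middle}
x,y\in N_s(a),\quad z\in[x,y],\quad d(z,\{x,y\})>s+2\delta\quad\Longrightarrow\quad z\in N_r(a).
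\end{equation}
Taking $s=r$ shows that $Y_A$ is $(r+2\delta)$-quasi-convex, which is (F1).

For (F2), let $A\not\sqsubseteq B$, so that $A\cup B$ properly contains $A$. The set $I=Y_A\cap N_s(Y_B)$ lies in $N_{r+s}(a)$ for all $a\in A\cup B$. Put $t=r+s+2\delta+1$ and suppose that $\diam I>4t$. Each $x\in I$ is at distance more than $2t$ from some $y\in I$. By \eqref{eq:middle}, the point of $[x,y]$ at distance $t$ from $x$ lies in $Y_{A\cup B}$. Thus $A\cup B\in\fF_G$, $A\cup B\sqsubset A$, and $I\subseteq N_t(Y_{A\cup B})$.

The family $\fE_e$ is closed under passing to smaller elements of $\fF_G$, and $H_e$ is quasi-isometrically embedded in $G$. So $\fE_e$ inherits (F1) and (F2). Each $A\in\fE_e$ has an $H_e$-translate for which $Y_A$ meets the $r$-ball about $1$, so there are finitely many $H_e$-orbits.
\end{proof}

\begin{lemma}\label{lem:old}
Let $\{H_e\}$ be a hierarchically hyperbolically embedded family of hyperbolic subgroups of $(Q,\fS)$, and let $\fE_e$ be admissible for the trivial structure on $H_e$. Let $\fF_Q$ be the set of pairs $[g,A]$ with $g\in Q$ and $A\in\bigsqcup_e\fE_e^+$, where $[gh,A]=[g,hA]$ for $h\in H_e$ and $A\in\fE_e^+$. Declare $[g,A]\sqsubseteq[g,B]$ when $A\sqsubseteq B$, and put $Y_{[g,A]}=gY_A$. Then $\fF_Q$ is admissible for $(Q,\fS)$.
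\end{lemma}

\begin{proof}
The conditions on orbits and chains are clear. Each $H_e$ is quasi-isometrically embedded in $Z$ by Lemma \ref{lem:AMS}. This gives (F1), and it gives (F2) for two elements $[g,A]$, $[g,B]$ over the same coset $gH_e$. (If $A$ is the greatest element of $\fE_e^+$, take $A'=B$.) For elements over different cosets, (F2) is the second part of Lemma \ref{lem:AMS}.

For (F3), join two points of $gH_e$ by a translate of a geodesic of $H_e$. This is a uniform quasi-geodesic of $Z$. Its steps are bounded in the word metric of $Q$, hence in every $d_U$. By \eqref{eq:BGI} and Lemma \ref{lem:steps}, $\pi_U(gH_e)$ is bounded for $U\in\fS-\{S\}$.
\end{proof}

The next lemma treats both ends of every new edge.

\begin{lemma}\label{lem:edge}
Let $\fE$ be admissible for the trivial structure on a hyperbolic group $H$, and let $\fF$ be admissible for $(Q,\fS)$. Let $f\colon H\to Q$ be a homomorphism that is a quasi-isometric embedding into $Z$. Suppose that $f^\diamond$ is an equivariant order isomorphism from $\fE^+$ onto $\{B\in\fF: B\sqsubseteq A_0\}$ for some $A_0\in\fF$, and that $f(Y_A)\approx Y_{f^\diamond A}$ in the word metric of $Q$, for all $A\in\fE^+$. Then $f$ is a full, hierarchically quasi-convex homomorphism of HHG between the two refinements.
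\end{lemma}

\begin{proof}
Put $f^*_A=p_{f^\diamond A}\circ f\colon Y_A\to Y_{f^\diamond A}$. These maps are equivariant, and $f^*_A\approx f$ in $Z$. So they are uniform quasi-isometries for the metrics induced from the Cayley graphs. They also match, up to bounded error, the subsets that are coned off on the two sides. Hence $f^*_A$ and its quasi-inverse send adjacent vertices to vertices at bounded distance, and $f^*_A\colon CA\to C(f^\diamond A)$ is a uniform quasi-isometry.

By (P5) these maps coarsely commute with the $\pi$'s. They therefore do so with the $\rho$'s, which are defined from the $\pi$'s and the sets $Y_B$. The image of $f^\diamond$ contains every domain nested in $A_0$, so $f$ is full. Finally, $f$ is a quasi-isometric embedding for the word metric because it is one into $Z$, and $f(H)\approx Y_{A_0}$ is hierarchically quasi-convex by Lemma \ref{lem:hqc}(i).
\end{proof}

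\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:new}, applied to each new vertex group $G$ and its incident edge groups, gives admissible families $\fF_G$ and $\fE_e$. For a new edge $e$ between old vertices, take $\fE_e=\emptyset$. Lemma \ref{lem:old} then gives an admissible family $\fF_Q$ for each old vertex group $Q$ that meets a new edge. Refine all these groups along their families, using Proposition \ref{prop:refine}. Leave the other structures as they are.

\emph{New edges.} Lemma \ref{lem:edge} applies at both ends. At a new vertex, $f^\diamond$ is the inclusion $\fE_e^+\subseteq\fF_G$. At an old vertex, it is $A\mapsto[1,A]$. So the new edge maps are homomorphisms of HHG satisfying (C1) and (C2).

\emph{Old edges.} Let $\phi\colon G_e\to Q$ be an old edge map into a group that has been refined. By $(*)$, the domain $U=\phi^\diamond(S_e)$ is inherited. Nothing has changed among the domains nested in $U$, so $\phi$ is still a full homomorphism of HHG. The group $\phi(G_e)$ fixes $U$, so it coarsely fixes the bounded set $\rho^U_S$. It therefore has finite diameter in $Z$, and it is still hierarchically quasi-convex by Lemma \ref{lem:hqc}(ii).

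\emph{Orthogonality.} The added domains form finitely many orbits and are orthogonal to nothing. So (C3) and (C5) are preserved.

\emph{Supports.} At an old vertex of the Bass--Serre tree, old edges carry only original domains and new edges carry only added ones. So the class of an original domain has the same support as it had for the relevant $\GG_i$. An added domain $[g,A]$ at an old vertex is carried by exactly one edge, the one corresponding to $gH_e$. Hence an old vertex can only be a leaf of the support of any other class. No two new vertices are adjacent, so such a support lies in a single edge or in the star of a new vertex, and has diameter at most $2$. This proves (C4).

Thus $\GG$ satisfies the hypotheses of Theorem \ref{thm:comb}, and $\pi_1(\GG)$ is an HHG.
\end{proof}

\end{document}
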